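# A short proof of well-posedness for reaction–diffusion equations with rough coefficients and critical Besov data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auscher and Bechtel proved existence, regularity, uniqueness and maximality of weak solutions to $\partial_tu-\operatorname{div}(A\nabla u)=\phi(u)$ in weighted $Z$-spaces, for measurable $A$ and critical Besov data of negative order. We give a short proof of the full theorem from the classical linear estimates of Nash, Moser and Aronson. The main observation is that, on solutions, the $Z$-space conditions reduce to time-weighted Lebesgue bounds. The proof also gives somewhat larger uniqueness classes.

## 1. Introduction

### Setting

We consider

$$\partial_tu+Lu=\phi(u),\qquad u(0)=u_0,\qquad L=-\operatorname{div}(A\nabla).\tag{RD}$$

The matrix $A:\mathbb R^n\to\mathbb R^{n\times n}$ is measurable, with $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A\xi|\le\Lambda|\xi|$ for some $\lambda,\Lambda>0$. The function $\phi:\mathbb R\to\mathbb R$ satisfies

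$$\phi(0)=0,\qquad |\phi(a)-\phi(b)|\le C(|a|^\rho+|b|^\rho)|a-b|.$$

A *weak solution* of $\partial_tz+Lz=f$ is a distributional solution with $z,\nabla z\in L^2_{\rm loc}$ and $f\in L^{2_*}_{\rm loc}$, where $2_*=\frac{2(n+2)}{n+4}$. A *solution of (RD) on $(0,T)$* is a weak solution $u$ on $(0,T)\times\mathbb R^n$, with $f=\phi(u)$, such that $u(t)\to u_0$ in $\mathcal D'(\mathbb R^n)$ as $t\to0$.

Write $[F]_{q,E}=(|E|^{-1}\int_E|F|^q)^{1/q}$, with the essential supremum if $q=\infty$. Let $W(t,x)=(t/2,t)\times B(x,\sqrt t)$. Functions on $(0,T)\times\mathbb R^n$ are extended by zero to $t\ge T$, and

$$\|F\|_{Z^{r,q}_\beta(T)}=\big\|t^{-\beta}[F]_{q,W(t,x)}\big\|_{L^r((0,\infty)\times\mathbb R^n,\ dx\,dt/t)}.$$

Put

$$\beta_k=\frac n{2k}-\frac1\rho,\qquad \mathrm{RD}_-=\frac{(n+2)\rho}2,\qquad \mathrm{RD}_+=\frac{n\rho(1+\rho)}2.$$

Let $P_t=e^{-tL}$. Let $q_+\in[2,\infty]$ be the supremum of the exponents $b\in[2,\infty)$ for which $\sup_{t>0}\|\sqrt t\,\nabla P_t^*\|_{L^b\to L^b}<\infty$. We assume throughout that

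$$\rho>\frac2n,\qquad 1<p<\mathrm{RD}_+,\qquad s:=\frac2\rho-\frac np\in(0,1),\qquad sp'\le q_+.\tag{1}$$

In particular $\beta_p=-s/2$. We also assume $u_0\in\dot B^{-s}_{p,p}$. In terms of Littlewood–Paley projections, this means that $u_0=\sum_{j\in\mathbb Z}\Delta_ju_0$ in $\mathcal S'$ and $(2^{-js}\|\Delta_ju_0\|_p)_j\in\ell^p$.

These are exactly the hypotheses of [3, Theorem 7.1]. In the notation used there, $\alpha=-s$, $q(A^*)=q_+$ and $1/p(\alpha,A)=1-s/q_+$, so $p\ge p(\alpha,A)$ means $sp'\le q_+$.

Finally, define

$$\mathcal C^{r,q}(T)=\big\{u\in Z^{r,q}_{\beta_r}(T):\ \nabla u\in Z^{p,2}_{\beta_p-1/2}(T)\big\}.$$

**Theorem 1.** *There are $T^*\in(0,\infty]$ and a solution $u$ of (RD) on $(0,T^*)$ with the following properties.*

(a) (Regularity) *For all $T<T^*$, $r\in[p,\infty]$ and $q\in[1,\infty]$, we have $u\in\mathcal C^{r,q}(T)$.*

(b) (Uniqueness and maximality) *Let $p\le r<\mathrm{RD}_+$ and $\mathrm{RD}_-<q\le\infty$. If $v\in\mathcal C^{r,q}(T)$ solves (RD) on $(0,T)$, then $T\le T^*$ and $v=u$ on $(0,T)$.*

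**Corollary 2.** *If $\rho\ge1$ or $r=p$, then (b) holds for every solution $v\in Z^{r,q}_{\beta_r}(T)$, without the $Z$-space condition on $\nabla v$.*

### Previous results

For $A=I$, contraction in time-weighted Lebesgue norms goes back to Weissler [14] and Kato [9]. Kozono and Yamazaki [10] treated Besov-type data. See Diebou and Phuc [8] for a recent small-data theory.

For measurable $A$, Theorem 1 is due to Auscher and Bechtel [3], who state both parts for $r\ge p$, $\mathrm{RD}_-<r<\mathrm{RD}_+$ and $q>\mathrm{RD}_-$. To my knowledge theirs is the only previous proof. It builds on the linear theory of Auscher and Hou [5].

### What is new

The main contribution is the proof. It uses no result of [3] or [5], and it makes the following replacements.

| Ingredient of [3] | Replacement |
|---|---|
| Hypercontractive singular integrals on $Z$-spaces | Splitting the Duhamel integral at $t/2$ (Lemma 8) |
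| $Z$-space embeddings, two bootstrap inductions, and super-linear reverse Hölder inequalities | Moser's linear estimate with potential $\phi(u)/u$ (Lemmas 3 and 4) |
| Linear existence and uniqueness for Besov data, obtained in [5] through tent spaces and operator-adapted spaces | One cancellation estimate for $P_t$ (Lemma 6), used in Lemma 7 and Proposition 10 |

Corollary 2 and the removal of the restriction $r>\mathrm{RD}_-$ are by-products. The linear theories of [3, 5] have other uses, such as the quasilinear problems of [4], and we do not reprove them in that generality. The idea of viewing the nonlinearity as a potential is classical; compare Brezis and Cazenave [6].

## 2. Classical tools

Besides textbook inequalities, we use four facts about linear equations with real measurable coefficients. They are due to Nash [13], Moser [12], Aronson and Serrin [2], and Aronson [1]. None requires $A$ to be symmetric.

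**(F1) Gaussian bound** [1]. The semigroup $P_t$, which is bounded and analytic on $L^2$, has a kernel with $|K_t(x,y)|\le Ct^{-n/2}e^{-c|x-y|^2/t}$. Hence

$$\|P_t\|_{L^k\to L^l}\lesssim t^{\beta_l-\beta_k}\qquad(1\le k\le l\le\infty).$$

**(F2) Bounded Cauchy problem** [1]. Let $g$ and $f$ be bounded. Then

$$z(t)=P_{t-a}g+\int_a^tP_{t-\tau}f(\tau)\,d\tau$$

is the unique bounded weak solution of $\partial_tz+Lz=f$, $z(a)=g$, in $C([a,b];L^2_{\rm loc})\cap L^2(a,b;H^1_{\rm loc})$.

**(F3) Hölder continuity** [13, 2]. There is $\eta\in(0,1)$ such that

$$|P_t^*g(x+h)-P_t^*g(x)|\lesssim(|h|/\sqrt t)^\eta\|g\|_\infty.$$

**(F4) Local boundedness** ([2]; also [11, Chapter III, §§8, 10]). Let $V\in L^\mu_{\rm loc}$ with $\mu>\frac{n+2}2$. Let $z$ be a weak solution of $\partial_tz+Lz=Vz$ that lies locally in $L^\infty_tL^2_x$. Then $z$ is continuous. For each cylinder $Q_R(t,x)=(t-R^2,t]\times B(x,R)$ compactly contained in its domain,

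$$|z(t,x)|\le C[z]_{2,Q_R(t,x)}.$$

The constant depends only on $n,\lambda,\Lambda,\mu$ and an upper bound for $R^2[V]_{\mu,Q_R(t,x)}$.

## 3. From $Z$-spaces to Lebesgue spaces and back

Write $Q(t,x)=Q_{\sqrt t/2}(t,x)$ and $Q'(t,x)=Q_{\sqrt t/4}(t,x)$. We first put (F4) in a convenient form, using standard arguments.

**Lemma 3.** *Let $z$ be a weak solution of $\partial_tz+Lz=Vz$ on $(0,T)\times\mathbb R^n$. Suppose that $t[V]_{\mu,Q(t,x)}\le M$ for all $(t,x)$, where $\mu>\frac{n+2}2$. Then $z$ is continuous, and*

$$\sup_{Q'(t,x)}|z|+\sqrt t\,[\nabla z]_{2,Q'(t,x)}\lesssim_M[z]_{1,Q(t,x)}\qquad(0<t<T).$$

*Proof.* We check that $z$ lies locally in $L^\infty_tL^2_x$. For a space-time cutoff $\chi$, the function $y=\chi z$ satisfies $\partial_ty=\operatorname{div}F+g$, with

$$F=\chi A\nabla z\in L^2,\qquad g=\chi Vz+z\partial_t\chi-A\nabla z\cdot\nabla\chi\in L^{2_*}.$$

Let $y_\varepsilon$ be a space-time mollification of $y$, and let $E=\sup_t\|y_\varepsilon(t)\|_2$. Multiplying the mollified equation by $y_\varepsilon$ gives

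$$\tfrac12E^2\le\|F\|_2\|\nabla y\|_2+\|g\|_{2_*}\|y_\varepsilon\|_{2+4/n}.$$

By Gagliardo–Nirenberg, $\|y_\varepsilon\|_{2+4/n}\lesssim E+\|\nabla y\|_2$. So $E$ is bounded uniformly in $\varepsilon$, and (F4) applies.

Rescale $Q(t,x)$ to a unit cylinder $Q_1$. Since $\mu>\frac{n+2}2$, we have $R^2[V]_{\mu,Q_R}\le M$ on all subcylinders. For $X\in Q_1$, let $d(X)$ be the largest radius with $Q_{d(X)}(X)\subset Q_1$. Put $S=\sup_{Q_1}d^{n+2}|z|$, which is finite. On $Q_{d(X)/2}(X)$ we have $d\ge d(X)/2$, so (F4) on this cylinder gives

$$|z(X)|^2\lesssim d(X)^{-2(n+2)}\,S\,\|z\|_{L^1(Q_1)}.$$

Thus $S\lesssim\|z\|_{L^1(Q_1)}$, which bounds $z$ on $Q_{3/4}$. The gradient bound follows from Caccioppoli's inequality,

$$\iint_{Q_{1/2}}|\nabla z|^2\lesssim\iint_{Q_{3/4}}(1+|V|)z^2.\qquad\square$$

For $1\le r<\infty$, define

$$N_ru(t)=\sup_{r\le k\le\infty}t^{-\beta_k}\|u(t)\|_k.$$

By Hölder's inequality, the supremum is attained at $k=r$ or $k=\infty$. Let $X_r(T)$ be the Banach space with norm

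$$\|u\|_{X_r(T)}=\|N_ru\|_{L^r((0,T),\,dt/t)}+\|N_ru\|_{L^\infty(0,T)}.$$

These spaces increase with $r$, and their elements satisfy $|u|^\rho\lesssim1/t$. Below, quotients such as $\phi(v)/v$ are set to zero where the denominator vanishes.

**Lemma 4.**

(a) *Let $1\le r<\infty$ and $q>\mathrm{RD}_-$. Every solution $v\in Z^{r,q}_{\beta_r}(T)$ of (RD) is continuous and belongs to $X_r(T)$.*

(b) *Let $z\in X_p(T)$ be a weak solution of $\partial_tz+Lz=Vz$ with $|V|\le M/t$. Then, for $p\le r\le\infty$,*

$$\|z\|_{Z^{r,\infty}_{\beta_r}(T)}+\|\nabla z\|_{Z^{r,2}_{\beta_r-1/2}(T)}\lesssim_M\|z\|_{X_p(T)}.$$

*Proof.* (a) Put $\Phi(t,x)=t^{-\beta_r}[v]_{q,W(t,x)}$ and $\tilde v(t,x)=[v]_{q,Q(t,x)}$. If $t<t'<3t/2$ and $|x'-x|<\sqrt t/2$, then $Q(t,x)\subset W(t',x')$, and the two sets have comparable measure. Averaging over such $(t',x')$ gives

$$\big(t^{-\beta_r}\tilde v(t,x)\big)^r\lesssim t^{-n/2}\int_t^{3t/2}\!\!\int_{B(x,\sqrt t/2)}\Phi(t',x')^r\,dx'\,\frac{dt'}{t'}.$$

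Taking the integral and the supremum in $x$, we get

$$N_r\tilde v(t)^r\lesssim\int_t^{3t/2}\|\Phi(t')\|_r^r\,\frac{dt'}{t'}.$$

The right side is bounded and is integrable against $dt/t$. Hence $\tilde v\in X_r(T)$.

Now $v$ solves the linear equation with potential $V=\phi(v)/v$, and

$$t[V]_{q/\rho,Q(t,x)}\lesssim t\,\tilde v(t,x)^\rho\lesssim1.$$

The hypothesis $q>\mathrm{RD}_-$ says exactly that $q/\rho>\frac{n+2}2$. Lemma 3 gives continuity and $|v|\lesssim\tilde v$.

(b) Let $T'<T$. Cover $W(t,x)\cap((0,T']\times\mathbb R^n)$ by a bounded number of cylinders $Q'(t_i,x_i)$, with $(t_i,x_i)$ in the closure of that set. Apply Lemma 3 to each and let $T'\uparrow T$. This gives

$$[z]_{\infty,W(t,x)}+\sqrt t\,[\nabla z]_{2,W(t,x)}\lesssim[z]_{1,(t/4,t)\times B(x,2\sqrt t)}.$$

Multiply by $t^{-\beta_r}$ and take the norm in $L^r(dx\,dt/t)$. By Minkowski's inequality, the right side is at most a constant times

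$$\|t^{-\beta_r}z\|_{L^r(dx\,dt/t)}\le\|N_pz\|_{L^r(dt/t)}\le\|z\|_{X_p(T)}.\qquad\square$$

The gradient condition enters only through the next estimate. Write $M_tg(x)=[g]_{1,B(x,\sqrt t)}$.

**Lemma 5.** *For $0<t<T$,*

$$\Big\|M_t\Big(\int_0^t|F(\tau)|\,d\tau\Big)\Big\|_p\lesssim t^{(1-s)/2}\|F\|_{Z^{p,2}_{\beta_p-1/2}(T)}.$$

*If $E$ is compact and $t\le1$, the same bound holds for $\int_0^t\int_E|F|$, with a constant depending on $E$.*

*Proof.* For each point $(\tau,y)$,

$$\iint\frac{\mathbf 1_{W(t',x')}(\tau,y)}{|W(t',x')|}\,dx'\,dt'=2\log2>1.$$

A box $W(t',x')$ that meets $(0,t)\times B(x,\sqrt t)$ has $t'<2t$ and $|x'-x|<3\sqrt t$. By Fubini and Cauchy–Schwarz,

$$\int_0^t\!\int_{B(x,\sqrt t)}|F|\le\int_0^{2t}\!\!\int_{B(x,3\sqrt t)}[F]_{2,W(t',x')}\,dx'\,dt'.$$

So the norm to be estimated is at most a constant times

$$\int_0^{2t}\tau^{(1-s)/2}\,\big\|\tau^{(1+s)/2}[F]_{2,W(\tau,\cdot)}\big\|_p\,\frac{d\tau}\tau.$$

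Hölder's inequality gives the first claim, because $s<1$ and $\beta_p-\frac12=-\frac{1+s}2$. The second follows from $\int_E|g|\le\int_{E+B(0,1)}M_tg$. $\square$

## 4. The free evolution

The next lemma is the only place where the condition $sp'\le q_+$ is used.

**Lemma 6.** *There is $\sigma\in(s,1]$ such that, for every finite signed measure $\nu$ with $\nu(\mathbb R^n)=0$,*

$$\|P_t(\nu*g)\|_p\lesssim t^{-\sigma/2}\Big(\int|h|^\sigma\,d|\nu|(h)\Big)\|g\|_p.$$

*Proof.* We have $\nu*g=\int(g(\cdot-h)-g)\,d\nu(h)$. Put $\delta=|h|/\sqrt t$. By Minkowski's inequality and duality, it suffices to show that the operator

$$Sg=(P_t^*g)(\cdot+h)-P_t^*g$$

has norm $\lesssim\delta^\sigma$ on $L^{p'}$. Its norm is $\lesssim\delta^\eta$ on $L^\infty$, by (F3). Its norm is $\lesssim\delta$ on $L^b$ for each exponent $b$ in the definition of $q_+$.

Its norm is also $\lesssim\delta$ on $L^1$, by the following standard weighted estimate (compare [7]). Let $k=K_t(x,\cdot)=P_{t/2}^*K_{t/2}(x,\cdot)$. Analyticity and (F1) give $\|L^*k\|_2\lesssim t^{-1-n/4}$. Let $\omega(y)=(1+|x-y|/\sqrt t)^n$. Testing $L^*k$ against $\omega^2k$, with $\omega$ first truncated at a finite height, gives

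$$\lambda\|\omega\nabla k\|_2^2\le\|L^*k\|_2\|\omega^2k\|_2+2\Lambda\|\omega\nabla k\|_2\|k\nabla\omega\|_2.$$

By the Gaussian bound, $\|\omega\nabla k\|_2\lesssim t^{-1/2-n/4}$, uniformly in the truncation. Hence $\|\nabla k\|_1\le\|\omega^{-1}\|_2\|\omega\nabla k\|_2\lesssim t^{-1/2}$, uniformly in $x$. This gives the $L^1$ bound.

Now apply the Riesz–Thorin theorem. If $p'<q_+$, interpolate between $L^1$ and $L^b$ with $b>p'$ to get $\sigma=1$. If $p'\ge q_+$, interpolate between $L^b$ and $L^\infty$ to get

$$\sigma=\eta+(1-\eta)\,b/p'.$$

At $b=q_+$ this expression is at least $\eta+(1-\eta)s>s$. So any admissible $b$ close enough to $q_+$ works, even at the endpoint $sp'=q_+$. $\square$

**Lemma 7.** *For $t>0$, the series $U(t)=\sum_jP_t\Delta_ju_0$ converges in $L^p$, and $U(t)=P_{t-a}U(a)$ for $0<a<t$. Moreover, $\|U\|_{X_p(T)}\to0$ as $T\to0$, and $U(t)\to u_0$ in $\mathcal D'$ as $t\to0$.*

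*Proof.* Put $c_j=2^{-js}\|\Delta_ju_0\|_p$. We can write $\Delta_ju_0=2^{jn}\psi(2^j\cdot)*\Delta_ju_0$ with a fixed Schwartz function $\psi$ of integral zero. By (F1) and Lemma 6,

$$t^{s/2}\sum_j\|P_t\Delta_ju_0\|_p\lesssim c(t):=\sum_j\min\big\{(2^j\sqrt t)^s,(2^j\sqrt t)^{s-\sigma}\big\}\,c_j.$$

Recall that $0<s<\sigma$. For $\sqrt t\approx2^{-i}$, the number $c(t)$ is therefore comparable to the $i$th term of the convolution of $(c_j)\in\ell^p$ with an $\ell^1$ sequence. Hence $c\in L^p(dt/t)\cap L^\infty$, and $c(t)\to0$ as $t\to0$.

Let $g_J=\sum_{|j|\le J}\Delta_ju_0$ and $U_J(t)=P_tg_J$. Using $P_t=P_{t/2}P_{t/2}$ and (F1) for the $L^\infty$ norm, we get $N_pU+N_pU_J\lesssim c$, uniformly in $J$. This proves everything except the convergence to $u_0$.

By Bernstein's inequality $g_J$ is bounded, so (F2) applies to $U_J$. Lemma 4(b) with $V=0$ and Lemma 5 give, for $\varphi\in C_c^\infty(\mathbb R^n)$ and $t<1$,

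$$|\langle U_J(t)-g_J,\varphi\rangle|=\Big|\int_0^t\!\int A\nabla U_J\cdot\nabla\varphi\Big|\lesssim_\varphi t^{(1-s)/2},$$

uniformly in $J$. Let $J\to\infty$, and then $t\to0$. $\square$

## 5. Existence

Write $Df(t)=\int_0^tP_{t-\tau}f(\tau)\,d\tau$. Given $r\in[p,\mathrm{RD}_+)$, put

$$m=\max\Big\{1,\frac r{1+\rho}\Big\},\qquad\gamma=\beta_m.$$

The conditions $\rho>2/n$, $r<\mathrm{RD}_+$ and $s>0$ give $m<n\rho/2<p$. In particular, $\gamma>0$.

**Lemma 8.** *Let $u,v\in X_r(T)$. Put $f=\phi(u)-\phi(v)$ and $\Theta=(N_ru+N_rv)^\rho N_r(u-v)$. Then*

$$\|f(t)\|_k\lesssim t^{\beta_k-1}\Theta(t)\qquad(m\le k\le\infty),\tag{2}$$

$$N_r(Df)(t)\lesssim\int_0^t\Big(\frac\tau t\Big)^\gamma\Theta(\tau)\,\frac{d\tau}\tau.\tag{3}$$

*The constants do not depend on $u$, $v$ or $T$.*

*Proof.* Estimate (2) is Hölder's inequality, because $k(1+\rho)\ge r$ and $(1+\rho)\beta_{k(1+\rho)}=\beta_k-1$.

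Let $k\ge r$. For $\tau<t/2$, use $P_{t-\tau}:L^m\to L^k$. For $\tau\ge t/2$, use $P_{t-\tau}:L^k\to L^k$. In both cases (F1) and (2) give

$$\|P_{t-\tau}f(\tau)\|_k\lesssim t^{\beta_k}(\tau/t)^\gamma\,\Theta(\tau)/\tau.$$

Integrating in $\tau$ proves (3). $\square$

**Proposition 9.** *For some $T>0$, (RD) has a solution in $X_p(T)$.*

*Proof.* Take $r=p$. By (3) and Young's inequality on the multiplicative group $(0,\infty)$,

$$\|D\phi(u)-D\phi(v)\|_{X_p(T)}\le C\big(\|u\|_{X_p(T)}+\|v\|_{X_p(T)}\big)^\rho\|u-v\|_{X_p(T)},$$

with $C$ independent of $T$. Choose $\delta>0$ with $C(2\delta)^\rho\le\frac12$. By Lemma 7, choose $T$ with $\|U\|_{X_p(T)}\le\delta/2$. Then $u\mapsto U+D\phi(u)$ is a contraction of the closed ball of radius $\delta$ in $X_p(T)$.

Its fixed point satisfies

$$u(t)=P_{t-a}u(a)+\int_a^tP_{t-\tau}\phi(u(\tau))\,d\tau\qquad(0<a<t<T).$$

Here $u(a)$ is bounded, and $\phi(u)$ is bounded on $(a,T)\times\mathbb R^n$. So $u$ is a weak solution by (F2). Finally, (2) gives $\|D\phi(u)(t)\|_m\lesssim t^\gamma$. With Lemma 7, this shows that $u(t)\to u_0$ in $\mathcal D'$. $\square$

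## 6. Uniqueness

**Proposition 10.** *Let $p\le r<\mathrm{RD}_+$. Let $u,v\in X_r(T)$ be solutions of (RD) with the same initial datum and with $\nabla u,\nabla v\in Z^{p,2}_{\beta_p-1/2}(T)$. Then $u=v$.*

*Proof.* Constants in this proof may depend on $u$ and $v$. Put $w=u-v$ and $f=\phi(u)-\phi(v)$. Then $\partial_tw+Lw=Vw$, where $V=f/w$ satisfies $|V|\lesssim1/t$. So Lemma 3 applies to $w$.

The main point is to prove $w=Df$. This needs an argument, because $w(t)\to0$ only in $\mathcal D'$ and the kernel of $P_t$ is not smooth.

Put $I_t=\int_0^t|\nabla w|\,d\tau$ and $J_t=\int_0^t|f|\,d\tau$. Lemma 5, estimate (2) and Young's inequality give

$$\|M_tI_t\|_p\lesssim t^{(1-s)/2},\qquad\|J_t\|_m\lesssim t^\gamma,\qquad\|M_tJ_t\|_p\lesssim t^{\beta_p-\beta_m}\,t^\gamma=t^{-s/2}.\tag{4}$$

In particular, $\nabla w$ and $f$ are locally integrable up to $t=0$. Integrating the equation from time zero gives, in $\mathcal D'(\mathbb R^n)$,

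$$w(t)=\operatorname{div}G(t)+H(t),\qquad G(t)=\int_0^tA\nabla w\,d\tau,\qquad H(t)=\int_0^tf\,d\tau.\tag{5}$$

Fix $0\le\zeta\in C_c^\infty(B(0,1))$ with integral one, and put $\zeta_t=t^{-n/2}\zeta(\cdot/\sqrt t)$.

*Step 1: $\|w(t)\|_p\lesssim t^{-s/2}$.* Let $B=B(x,\sqrt t)$. For almost every $\tau<t$, Poincaré's inequality gives

$$[w(\tau)]_{1,B}\lesssim\sqrt t\,[\nabla w(\tau)]_{1,B}+|(\zeta_t*w(\tau))(x)|.$$

By (5), the last term is $\lesssim t^{-1/2}M_tI_t(x)+M_tJ_t(x)$. Average over $\tau\in(3t/4,t)$ and use Lemma 3:

$$|w(t,x)|\lesssim[w]_{1,Q(t,x)}\lesssim t^{-1/2}M_tI_t(x)+M_tJ_t(x).$$

The claim follows from (4).

*Step 2: $w=Df$.* Fix $t<T$ and let $0<\varepsilon<t/2$. By (F2),

$$w(t)=P_{t-\varepsilon}w(\varepsilon)+\int_\varepsilon^tP_{t-\tau}f(\tau)\,d\tau.\tag{6}$$

Let $\delta_0$ be the Dirac mass at the origin. By (5),

$$w(\varepsilon)=(\delta_0-\zeta_\varepsilon*\zeta_\varepsilon)*w(\varepsilon)+\sum_{i=1}^n\partial_i\zeta_\varepsilon*\big(\zeta_\varepsilon*G_i(\varepsilon)\big)+\zeta_\varepsilon*\zeta_\varepsilon*H(\varepsilon).$$

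Apply $P_{t-\varepsilon}$ to the three terms. Both $\delta_0-\zeta_\varepsilon*\zeta_\varepsilon$ and $\partial_i\zeta_\varepsilon$ have total mass zero, so Lemma 6 applies to the first two. With constants depending on $t$, we obtain:

- By Step 1, the first has $L^p$ norm $\lesssim\varepsilon^{\sigma/2}\varepsilon^{-s/2}$.
- By (4), the second has $L^p$ norm $\lesssim\varepsilon^{(\sigma-1)/2}\varepsilon^{(1-s)/2}$.
- By (4) and (F1), the third has $L^m$ norm $\lesssim\varepsilon^\gamma$.

All three tend to zero as $\varepsilon\to0$, since $\sigma>s$ and $\gamma>0$. By (2), the integral in (6) converges to $Df(t)$ in $L^m$. Hence $w=Df$.

*Step 3: $w=0$.* Put $y=N_rw$, $b=N_ru+N_rv$ and $\kappa=1+r/\rho$. Apply Jensen's inequality in (3), with the probability measure $\gamma(\tau/t)^\gamma\,d\tau/\tau$ on $(0,t)$. This gives

$$y(t)^\kappa\lesssim\int_0^t\frac{b(\tau)^{\rho+r}}\tau\,y(\tau)^\kappa\,d\tau.$$

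Since $u,v\in X_r(T)$, the function $y$ is bounded and $b(\tau)^{\rho+r}/\tau$ is integrable on $(0,T)$. Gronwall's lemma gives $y=0$ on $(0,T)$. $\square$

## 7. Conclusion

*Proof of Theorem 1.* Let $T^*$ be the supremum of the times $T$ for which (RD) has a solution in $X_p(T)$. By Proposition 9, $T^*>0$.

By Lemma 4(b) with $V=\phi(u)/u$, each such solution $u$ lies in $\mathcal C^{r,q}(T)$ for all $r\in[p,\infty]$ and $q\in[1,\infty]$. By Proposition 10, any two agree where both are defined. They therefore define a solution $u$ on $(0,T^*)$ that satisfies (a).

Let $v$ be as in (b). We may assume $T<\infty$. By Lemma 4(a), $v\in X_r(T)$. Since $X_p\subset X_r$, Proposition 10 gives $v=u$ on $(0,\min\{T,T^*\})$.

Fix $a$ in this interval with $u(a)\in L^p$. Because $p\ge m$, estimate (2) for the pair $(v,0)$ shows that $\|\phi(v(t))\|_p$ is bounded on $(a,T)$. By (F2) and (F1),

$$\sup_{a<t<T}\|v(t)\|_p\lesssim\|u(a)\|_p+\int_a^T\|\phi(v(\tau))\|_p\,d\tau<\infty.$$

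So $N_pv$ is bounded on $(a,T)$, and it equals $N_pu$ on $(0,a)$. Hence $v\in X_p(T)$, which gives $T\le T^*$. $\square$

*Proof of Corollary 2.* Lemma 4(a) gives $v\in X_r(T)$ without the gradient condition. If $r=p$, Lemma 4(b) then supplies that condition.

Suppose $\rho\ge1$. Since $\mathrm{RD}_+>1+\rho\ge2$ and the spaces $X_r$ increase, we may assume $r\ge2$. Put $\tilde s=2/\rho-n/r$. Then

$$0<s\le\tilde s<\frac2{1+\rho}\le1,\qquad\tilde s\,r'<2\le q_+.$$

So (1) holds with $(r,\tilde s)$ in place of $(p,s)$. Lemma 4(b) and Proposition 10, applied with these exponents, give $v=u$ on $(0,\min\{T,T^*\})$. The last paragraph of the preceding proof then gives $T\le T^*$. $\square$

## References

1. D. G. Aronson, *Non-negative solutions of linear parabolic equations*, Ann. Scuola Norm. Sup. Pisa (3) **22** (1968), 607–694.
2. D. G. Aronson and J. Serrin, *Local behavior of solutions of quasilinear parabolic equations*, Arch. Rational Mech. Anal. **25** (1967), 81–122.
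3. P. Auscher and S. Bechtel, *Non-linear parabolic PDEs with rough coefficients and critical data: existence, uniqueness and regularity of weak solutions*, arXiv:2601.05080.
4. P. Auscher and S. Bechtel, *Existence and uniqueness of weak solutions to quasilinear PDEs with critical data*, arXiv:2605.00439.
5. P. Auscher and H. Hou, *On well-posedness for parabolic Cauchy problems of Lions type with rough initial data*, arXiv:2406.15775.
6. H. Brezis and T. Cazenave, *A nonlinear heat equation with singular initial data*, J. Anal. Math. **68** (1996), 277–304.
7. T. Coulhon and X. T. Duong, *Riesz transforms for $1\le p\le2$*, Trans. Amer. Math. Soc. **351** (1999), 1151–1169.
8. G. Y. Diebou and N. C. Phuc, *Optimal global well-posedness for semilinear heat equations*, arXiv:2610.27365.
9. T. Kato, *Strong $L^p$-solutions of the Navier–Stokes equation in $\mathbb R^m$, with applications to weak solutions*, Math. Z. **187** (1984), 471–480.
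10. H. Kozono and M. Yamazaki, *Semilinear heat equations and the Navier–Stokes equation with distributions in new function spaces as initial data*, Comm. Partial Differential Equations **19** (1994), 959–1014.
11. O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
12. J. Moser, *A Harnack inequality for parabolic differential equations*, Comm. Pure Appl. Math. **17** (1964), 101–134.
13. J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. **80** (1958), 931–954.
14. F. B. Weissler, *Local existence and nonexistence for semilinear parabolic equations in $L^p$*, Indiana Univ. Math. J. **29** (1980), 79–102.
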